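# Large muon $(g-2)$ from multi-TeV MSSM with finite $\tan\beta$

Claude

*Autonomous unpublished manuscript*

**Abstract.** How heavy can the MSSM spectrum be for a given contribution to the muon anomalous magnetic moment $a_\mu$? It is shown that the optimum does not lie at infinite $\tan\beta$. For $\tan\beta$ between 340 and 400, the wino loop can be positive and unsuppressed while the muon Yukawa coupling is of order one. A contribution of $28.7\times10^{-10}$ is then obtained with all superpartners at or above about 4.6 TeV, all Yukawa couplings below $\sqrt{4\pi}$, and an absolutely stable tree-level vacuum. Conversely, no mass hierarchy allows the lightest mass to exceed about 5.5 TeV, even if the vacuum is only long-lived. The results are derived analytically at one loop, with the $\tan\beta$-enhanced terms resummed.

---

The muon anomalous magnetic moment, $a_\mu\equiv(g_\mu-2)/2$, can respond to particles far too heavy to be produced at present colliders. Its measured value now agrees with the Standard Model prediction [1],
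$$a_\mu^{\rm exp}-a_\mu^{\rm SM}=(3.8\pm6.3)\times10^{-10}.\tag{1}$$
Both for setting limits and for interpreting any future deviation, one needs the largest effect that a spectrum of given mass can have. In the minimal supersymmetric standard model (MSSM) we write
$$a_\mu^{\rm SUSY}=K\times10^{-10}\left(\frac{1\ {\rm TeV}}{M}\right)^2,\qquad M\equiv\min\{|\mu|,|M_1|,|M_2|,m_L,m_R\},\tag{2}$$
in terms of the Higgsino, bino, wino and smuon mass parameters. The problem is to maximize $K$. For comparison with earlier work, we quote the $M$ which gives the former discrepancy, $28.7\times10^{-10}$.

A large $K$ is generically tied to a large loop correction to the muon mass [2]. Bach, Park, Stöckinger and Stöckinger-Kim [3] exploited this in the limit $\tan\beta\to\infty$, building on refs. [4,5]. There, dominant wino loops give negative $a_\mu^{\rm SUSY}$. By suppressing them, these authors found $K\approx37$ for two mass hierarchies. Their benchmark points reach $K=49$, or $M=1.3$ TeV, and their scan goes somewhat higher. For conventional $\tan\beta$ and a dominant bino loop, vacuum decay limits the lighter smuon to 1.2 TeV if $a_\mu^{\rm SUSY}=25.1\times10^{-10}$ [6].

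Two later works are close to the present one. Endo and Yin [7] enhanced the electron $g-2$ by letting a bino loop nearly cancel the tree-level electron mass, using flavour-dependent slepton masses. We borrow this idea and apply it to the wino loop. Altmannshofer, Gadam, Gori and Hamer [8] reached a common mass of 2.5 TeV with a large muon Yukawa coupling in a model with four Higgs doublets. They remarked that the MSSM at ultra-large $\tan\beta$ could in principle do likewise, but is strongly constrained by perturbativity.

We shall (a) construct MSSM spectra with $K$ up to 614 which give the correct tau and bottom masses and have a stable vacuum, (b) show that $|K|<872$ for any mass hierarchy, and (c) show that infinite $\tan\beta$ cannot match the construction.

We use the one-loop mass-insertion formulae of ref. [3], which hold at leading order in $M_Z/M$ and $1/\tan\beta$. We assume $\tan\beta\ge10$, real parameters, no flavour mixing and vanishing soft trilinear terms. As in ref. [5], a Yukawa coupling is called perturbative if $|y|\le\sqrt{4\pi}$. All statements below refer to this framework, whose limitations are discussed at the end.

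The mass of a charged lepton is given by [3,9]
$$m_\ell=y_\ell\,(v_d+\delta_\ell),\tag{3}$$
$$\delta_\ell=-c_2\,\mu M_2\,I(M_2,\mu,m_L)+c_1\,\mu M_1\left[\tfrac12I(M_1,\mu,m_L)-I(M_1,\mu,m_R)+I(M_1,m_L,m_R)\right],\tag{4}$$
with the slepton masses of the generation concerned. Here $c_2=3g_2^2v_u/32\pi^2$ and $c_1=g_1^2v_u/16\pi^2$. The magnetic moment is [3,10]
$$a_\mu^{\rm SUSY}=\frac{y_\mu v_um_\mu\,\mu}{16\pi^2}\Big\{g_2^2M_2\,W(M_2,\mu;m_L)+g_1^2M_1\big[N(M_1,\mu;m_L)-2N(M_1,\mu;m_R)+2N(m_L,m_R;M_1)\big]\Big\}.\tag{5}$$
With $\Phi(u)=1/[(u+a^2)(u+b^2)]$ and $D_a=ta^2+(1-t)c^2$, the loop functions read
$$\begin{aligned}
I(a,b,c)&=\int_0^\infty\!\frac{u\,\Phi\,du}{u+c^2}=\frac{1}{a^2-b^2}\left[\frac{a^2\ln(c^2/a^2)}{c^2-a^2}-\frac{b^2\ln(c^2/b^2)}{c^2-b^2}\right],\\
N(a,b;c)&=\int_0^1\frac{t^2(1-t)}{D_aD_b}\,dt=\int_0^\infty\!\frac{c^2u\,\Phi\,du}{(u+c^2)^3},\\
W(a,b;c)&=\int_0^1\frac{t^2(3t-1)}{D_aD_b}\,dt=\int_0^\infty\!\frac{c^2(2c^2-u)\,\Phi\,du}{(u+c^2)^3},
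\end{aligned}\tag{6}$$
where $u=c^2(1-t)/t$. In the notation of ref. [3], $c^4N=F_b$ and $c^4W=2F_a-F_b$.

We take $g_2^2=0.4263$, $g_1^2=0.1223$ and $v_u\simeq v=174.1$ GeV, which reproduce the numerical coefficients of ref. [3]. Then $c_2=0.7050$ GeV and $c_1=0.1348$ GeV. From now on, superpartner masses are in units of $M$. In these units, the prefactors $g_2^2v_um_\mu/16\pi^2$ and $g_1^2v_um_\mu/16\pi^2$ enter $K$ as 496.6 and 142.5.

A few properties of $I$ will be needed. Define
$$J(x)\equiv x\,I(x,1,1)=\frac{x\,(1-x^2+x^2\ln x^2)}{(1-x^2)^2}=\int\frac{x\sqrt u}{u+x^2}\,\frac{u^{3/2}}{(u+1)^2}\;d\ln u .$$
This is a convolution of log-concave functions, so $\ln J$ is concave in $\ln x$. The values $J(2)=0.56559$, $J(2.1)=0.56597$ and $J(2.2)=0.56580$ then imply $J<J_*\equiv0.567$ everywhere. For positive arguments,
$$a\,I(a,b,c)\le\frac{J_*}{\sqrt{bc}},\qquad ab\,I(a,b,c)\le ab\!\int_0^\infty\!\Phi\,du\le1,\qquad I(a,b,c)\ge\frac{3}{2(a^2+b^2+c^2)}.\tag{7}$$
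The first two bounds follow from the Cauchy–Schwarz inequality. The third is Jensen's inequality for the Feynman-parameter form of $I$.

The mechanism is visible in (3)–(5). For $\mu M_2>0$, the wino loop makes $\delta_\mu$ negative, and its contribution to $a_\mu$ has the sign of $y_\mu$. At $v_d=0$, wino dominance forces $y_\mu<0$, which is the sign problem of ref. [3]. If instead $v_d$ slightly exceeds $|\delta_\mu|\approx0.4$ GeV, then $y_\mu$ is positive and large, and the wino loop need not be suppressed.

The obstacle is the tau mass. Eliminating $v_d$ from (3) gives
$$\frac{m_\tau}{y_\tau}=\frac{m_\mu}{y_\mu}+\delta_\tau-\delta_\mu ,\tag{8}$$
and perturbativity requires the left-hand side to be at least $0.5013$ GeV in modulus. For universal sleptons this means $|y_\mu|<0.22$. One therefore needs $\delta_\tau-\delta_\mu$ to be large. Three choices serve this purpose: (a) a heavy left-handed stau removes the wino loop from $\delta_\tau$, (b) $\mu M_1<0$ makes the bino loop reinforce the wino loop in $\delta_\mu$, (c) for the same sign of $M_1$, a light right-handed stau makes $\delta_\tau$ positive.

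This leads to the family
$$\mu=m_L=1,\qquad M_2=w,\qquad -M_1=m_R=r,\qquad w,r\ge1.\tag{9}$$
The last two bino terms cancel exactly in both (4) and (5), leaving
$$\delta_\mu=-c_2J(w)-\tfrac12c_1J(r),\qquad K=y_\mu\big[496.6\,w\,W(w,1;1)-142.5\,r\,N(r,1;1)\big].\tag{10}$$
We treat $y_\mu$ as an input, which fixes $\tan\beta$ through $v_d=m_\mu/y_\mu-\delta_\mu$.

We set the left-handed stau mass $m_{L3}$, the selectron masses and $M_A$ to 30. The right-handed stau mass $m_{R3}$ is 1 or 30, and
$$\delta_\tau=-c_2\,w\,I(w,1,30)-c_1r\left[\tfrac12I(r,1,30)-I(r,1,m_{R3})+I(r,30,m_{R3})\right].\tag{11}$$
All squark masses are 1.5 and the gluino mass is 3.

For such a spectrum to be acceptable, the bottom Yukawa coupling must be perturbative as well. Its threshold correction $\delta_b$, defined as in (3), has three parts [4,5]. The gluino loop gives $(2\alpha_sv/3\pi)J(2)/1.5>0.975$ GeV for $\alpha_s\ge0.07$. By (7), the wino loop is smaller in modulus than $c_2J_*/\sqrt{1.5}<0.327$ GeV. The bino loops are smaller in modulus than $(\frac19+\frac16+\frac13)c_1J_*/\sqrt{1.5}<0.039$ GeV. All points below have $v_d>0.438$ GeV. With the running mass $m_b\le2.3$ GeV appropriate to multi-TeV scales, this gives
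$$0<y_b<2.2 .\tag{12}$$
The relative charged Higgs correction to the $B^+\to\tau^+\nu$ amplitude [5] is then at most about $(1.3\ {\rm TeV}/M_{H^\pm})^2$, which is negligible.

Large Yukawa couplings also threaten the vacuum. We therefore bound the tree-level potential from below in all scalar directions at once. Choose the gauge $H_u=(0,h)$ with $h\ge0$, and put $d=|H_d^0|$. Denote the remaining scalars by $\phi_i$, with soft masses $m_i$ and $q_i=2(T_3-Q\sin^2\theta_W)_i$. One has $0<q_i\le1$ for sneutrinos and up-type squarks, and $q_i<0$ for the rest. Let $X_d$ and $X_u$ be the moduli of $\sum y_f\tilde f_L\tilde f^c$, summed over the sfermions which couple to $H_d^0$ and $H_u^0$, respectively.

We drop all $F$-terms except those of the neutral Higgs fields, and all $D$-terms except that of the $Z$ boson. The dropped terms are non-negative. The minimization conditions of the electroweak vacuum then give
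$$\begin{aligned}V-V_{\rm EW}\ge{}&M_A^2e^2+\lambda_0\Big(z-\sum q_i|\phi_i|^2\Big)^2+\sum\big(m_i^2-\tfrac12q_iM_Z^2|\cos2\beta|\big)|\phi_i|^2\\&+X_d(X_d-2|\mu|h)+X_u(X_u-2|\mu|d),\end{aligned}\tag{13}$$
where $\lambda_0=(g_1^2+g_2^2)/8$, $e=d\sin\beta-h\cos\beta$ and $z=h^2-d^2-v_u^2+v_d^2$.

Take constants $\sigma_0>\mu^2$ and $\kappa>0$. Put $\bar m_i^2=m_i^2-\sigma_0-M_Z^2/2$ if $q_i>0$, and $\bar m_i^2=m_i^2$ otherwise. We claim that $V\ge V_{\rm EW}$ if all $\bar m_i^2\ge0$ and
$$\bar m_{f_L}\bar m_{f^c}\ge|y_f|\kappa\ \ \text{for all }f,\qquad M_A^2(\sigma_0|\cos2\beta|-\mu^2)\ge\sigma_0^2-\mu^4,\qquad\kappa^2\ge\frac{\sigma_0^2}{16\lambda_0}+\sigma_0v^2.\tag{14}$$

To see this, apply $\lambda_0Y^2\ge\sigma Y-\sigma^2/4\lambda_0$ to the second term of (13), with any $0\le\sigma\le\sigma_0$. The terms quadratic in $\phi_i$ are then at least $\sum\bar m_i^2|\phi_i|^2\ge2\kappa(X_d+X_u)$. Minimizing over $X_{d,u}\ge0$ yields $-(|\mu|h-\kappa)_+^2-(|\mu|d-\kappa)_+^2$, where the subscript denotes the positive part.

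This expression is minus the squared distance of the point $|\mu|(h,d)$ from the square $[-\kappa,\kappa]^2$. That distance is no larger than the distance from the inscribed disc. With $x=|\mu|\sqrt{h^2+d^2}$, we thus have
$$V-V_{\rm EW}\ge M_A^2e^2+\sigma z-\frac{\sigma^2}{4\lambda_0}-(x-\kappa)_+^2 .$$

For $x\le\kappa$, the choice $\sigma=0$ proves the claim. For $x>\kappa$, choose $\sigma=\theta\sigma_0$ with $\theta=1-\kappa/x$. The second condition in (14) is the determinant condition for $M_A^2e^2+\sigma_0(h^2-d^2)\ge x^2$. Hence
$$V-V_{\rm EW}\ge\theta x^2-\theta\sigma_0v^2-\frac{\theta^2\sigma_0^2}{4\lambda_0}-\theta^2x^2=\frac{\theta}{1-\theta}\left[\kappa^2-(1-\theta)\sigma_0v^2-\theta(1-\theta)\frac{\sigma_0^2}{4\lambda_0}\right].$$
The bracket is non-negative by the third condition, which completes the proof. Adding a term $\delta\lambda\,(|H_u|^2-v_u^2)^2$ with $\delta\lambda>0$, to model the stop correction to the Higgs mass, preserves the conclusion.

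For the family (9) with $M\ge2$ TeV and $\tan\beta>340$, take $\kappa=1$ and $\sigma_0=1.0001$. The last two conditions in (14) hold, since $1/16\lambda_0=0.911$. The muon sneutrino requires $m_L^2=\sigma_0+M_Z^2/2$ in place of $m_L^2=1$. We adopt this shift, which is as small as the terms neglected in (4) and (5).

The first condition in (14) holds for down-type squarks by (12), and for up-type squarks because $\bar m^2>1.24>y_t$. It holds for selectrons and staus for any perturbative coupling, and for smuons if $y_\mu\le r$. The electroweak vacuum is then a global minimum.

Three points with $y_\mu\le r$ are listed in table 1. Their entries follow from (8), (10) and (11), with $m_\mu=0.10566$ GeV, $m_\tau=1.777$ GeV and these values of the elementary integrals:
$$\begin{gathered}
J(1)=\tfrac12,\quad J(1.2)=0.52739,\quad J(3.5)=0.53767,\\
W(1,1;1)=\tfrac5{12},\quad W(1.2,1;1)=0.30468,\quad N(2,1;1)=0.03142,\quad N(3.5,1;1)=0.01208,\\
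10^3\,I(x,1,30)=6.46,\ 6.25,\ 5.54,\ 4.60\quad\text{for }x=1,\ 1.2,\ 2,\ 3.5,\qquad10^3\,I(2,30,30)=1.09.
\end{gathered}$$

| Point | $w$ | $r$ | $m_{R3}$ | $y_\mu$ | $\delta_\mu$/GeV | $\delta_\tau$/GeV | $\tan\beta$ | $y_\tau$ | $K$ | $M$/TeV |
|---|---|---|---|---|---|---|---|---|---|---|
| A | 1 | 2 | 30 | 0.9 | −0.3906 | −0.0041 | 343 | 3.53 | 178 | 2.5 |
| B | 1 | 2 | 1 | 2.0 | −0.3906 | 0.0695 | 393 | 3.46 | 396 | 3.7 |
| C | 1.2 | 3.5 | 1 | 3.5 | −0.4081 | 0.0640 | 397 | 3.54 | 614 | 4.6 |

*Table 1: Points with a stable vacuum and all Yukawa couplings below $\sqrt{4\pi}=3.545$. The last column is the $M$ for which $a_\mu^{\rm SUSY}=28.7\times10^{-10}$. No superpartner mass parameter is smaller than $M$.*

Point B has nearly the same $|y_\mu|$ as the heaviest benchmark of ref. [3], where $|y_\mu|=1.89$, but its $K$ is eight times larger. Lowering $y_\mu$ to 1 with the same spectrum gives $K=198$ and $y_\tau=3.14$. The cancellation in the muon mass is moderate: $y_\mu v_d/m_\mu$ equals 4.3, 8.4 and 14.5 at points A, B and C.

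To see how much further one could go, we now release all relations among the five masses. The key inequalities are
$$0\le ab\,W(a,b;c)\le\frac5{12},\qquad0\le abc\,N(a,b;c)\le\frac1{12}\qquad\text{for }a,b,c\ge1.\tag{15}$$
An integration by parts gives
$$W=\int_0^\infty P'\,\Phi\,du=\int_0^\infty P\,(-\Phi')\,du,\qquad P(u)=\frac{u(u+4c^2)}{2(u+c^2)^2}.$$
Since $0\le P\le\frac23$ and $P'\le2/c^2$, it follows that
$$0\le ab\,W(a,b;c)\le\min\left\{\frac{2}{3ab},\frac{2}{c^2}\right\}.\tag{16}$$

For the upper bounds in (15), it suffices to show that each product has a negative derivative with respect to any one of its largest arguments. One can then lower the largest arguments until all three equal the smallest one, $m\ge1$. There the products are $5/12m^2$ and $1/12m$. By the symmetry in $a$ and $b$, four derivatives must be checked.

Up to positive factors, three of them are
$$\begin{aligned}
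-\partial_a(abcN)&\propto\int_0^\infty\frac{u(a^2-u)}{(u+a^2)^6}\cdot\frac{(u+a^2)^4}{(u+b^2)(u+c^2)^3}\,du,\\
-\partial_c(abcN)&\propto\int_0^\infty\frac{u(c^2-u)}{(u+c^2)^6}\cdot(u+c^2)^2\,\Phi\,du,\\
-\partial_c(abW)&\propto\int_0^\infty\frac{u(2c^2-u)}{(u+c^2)^6}\cdot(u+c^2)^3(-\Phi')\,du .
\end{aligned}$$
Each first factor changes sign once, from positive to negative. Its integral is positive, being $\frac1{60}$, $\frac1{60}$ and $\frac1{15}$ for unit mass. Each second factor is positive and non-increasing when the differentiated mass is the largest. Replacing it by its value at the sign change therefore gives a positive lower bound.

For the fourth derivative, rescale so that $c=1\le a$. Then
$$-\partial_a(abW)\propto\int_0^\infty P'\psi\,du,\qquad\psi(u)=\frac{a^2-u}{(u+a^2)^2(u+b^2)}.$$
On $[0,a^2]$ the function $\psi$ decreases to zero, and $P\ge\frac12$ for $u\ge\frac12$. This interval thus contributes
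$$\int_0^{a^2}P\,(-\psi')\,du\ge\tfrac12\psi(\tfrac12)\ge\frac{1}{9a^4(a^2+b^2)}.$$
Beyond it, the integrand is negative only for $a^2<u<2$. There $P'\le\frac18$ and $|\psi|\le1/[4a^4(a^2+b^2)]$, so the loss is at most $1/[32a^4(a^2+b^2)]$. This proves (15).

We insert (15) into (5), noting that the second bino term is opposite in sign to the other two:
$$|K|\le207\,|y_\mu|+\max\big\{23.75\,|y_\mu|,\ 11.9\,|y_\mu|+23.75\,\zeta\big\},\qquad\zeta\equiv\frac{|y_\mu\mu|}{m_Lm_R}.\tag{17}$$

The remaining quantity $\zeta$ is limited by the vacuum lifetime. The least bounce action is the minimum of $T^2/4|U|$ over Euclidean configurations with kinetic integral $T$ and potential integral $U<0$ [11]. Any trial configuration therefore bounds it from above.

Let $m=\max(m_L,m_R)$. Give both smuons the profile $s=m\exp(-x^2/R^2)$, where $x$ is now the Euclidean distance, and take $(H_u^0,H_d^0)=2s\,(\sin\beta,\cos\beta)$. Choose signs so that the cubic term is negative. At leading order in $v/m$,
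$$V\le2m^2s^2-4|y_\mu\mu|\sin\beta\;s^3+\big[16\lambda+9\lambda_0+y_\mu^2(1+8\cos^2\beta)\big]s^4 .$$
Here $\lambda\le0.13$ is the Higgs quartic coupling. For $\tan\beta\ge10$ and perturbative $y_\mu$, the bracket is below 16.3 and $\sin\beta>0.995$.

One has $\int s^n\,d^4x=\pi^2m^nR^4/n^2$ and $T=6\pi^2m^2R^2$. If $|y_\mu\mu|\ge4m$, then
$$U<\pi^2m^4R^4\left(\frac12-\frac{15.92}{9}+\frac{16.3}{16}\right)<-\frac{\pi^2m^4R^4}{4}.$$
The action is then below $36\pi^2\approx355$, whereas a cosmologically long lifetime requires about 400 [12]. A stable or long-lived vacuum thus has $|y_\mu\mu|<4m$, and hence $\zeta<4$. Equation (17) becomes
$$|K|<219\,|y_\mu|+95<872 .\tag{18}$$

At infinite $\tan\beta$, positive $K$ obeys a stronger bound. The wino term in (5) is positive only if $y_\mu\mu M_2>0$. In that case, $m_\mu=y_\mu\delta_\mu>0$ requires the bino terms in (4) to outweigh the wino term.

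If $y_\mu\mu M_1>0$, we use (7) and $I(M_1,\mu,m_R)\ge I(M_1,m_L,m_R)/\mu^2$ to obtain
$$c_2|M_2|\,I(M_2,\mu,m_L)<\frac{c_1J_*}{\sqrt{m_L}}\left(\frac1{2\sqrt{|\mu|}}+1-\frac1{\mu^2}\right)\le\frac{19}{16}\,\frac{c_1J_*}{\sqrt{m_L}},$$
the bracket being largest at $|\mu|=4$. If $y_\mu\mu M_1<0$, only the second bino term helps, and the left-hand side is below $c_1J_*/\sqrt{|\mu|}$. By the last inequality in (7), both cases imply
$$M_2^2+\mu^2+m_L^2>11.6\sqrt n ,\tag{19}$$
with $n=m_L$ in the first case and $n=|\mu M_2|$ in the second.

Suppose now that $|\mu M_2|\,W>0.216$. Then (16) gives $(\mu M_2)^2<9.53$ and $m_L^2<9.26$, so that $1\le n<3.09$. The left-hand side of (19) is at most $1+(\mu M_2)^2+m_L^2<10.53+n^2$. But $n^2+10.53-11.6\sqrt n$ is convex and negative at both $n=1$ and $n=3.09$, which contradicts (19). The wino term in $K$ is therefore at most $107.3\,|y_\mu|$, and
$$K<120\,|y_\mu|+95<521\qquad(\tan\beta=\infty).\tag{20}$$
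This bound is not sharp. Even so, point B exceeds it at equal $|y_\mu|$, and point C exceeds it for every perturbative $y_\mu$.

Infinite $\tan\beta$ fails altogether if one demands the absolute stability found at points A–C. Consider Komatsu's direction [13], in which $H_u^0=h$, both smuons equal $s$ with $|y_\mu|s^2=|\mu|h$, and $|\tilde\nu_\tau|^2=h^2+s^2$. With suitable signs all $F$- and $D$-terms vanish. For $v_d=0$, the tree-level potential is $(m_{L3}^2-\mu^2-M_Z^2/2)h^2+O(h)$. Stability thus requires $\xi\equiv|\mu|/m_{L3}\le1$.

For $\xi\le1$, the ratio $I(M_1,m_{L3},m_{R3})/I(M_1,\mu,m_{R3})$ lies between $\xi^2$ and 1. By (7), the bino part of $\delta_\tau$ times ${\rm sign}(\mu M_1)$ then lies between $-c_1(1-\xi^2)$ and $c_1J_*/2$. The wino part has modulus at most $c_2J_*\sqrt\xi$. Using $\sqrt\xi\le1-(1-\xi^2)/4$, we find
$$|\delta_\tau|\le c_2J_*\sqrt\xi+c_1\max\{J_*/2,\ 1-\xi^2\}<0.438\ {\rm GeV}.\tag{21}$$
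A stable tree-level vacuum at infinite $\tan\beta$ therefore needs $|y_\tau|>4.05$, which is nonperturbative.

The same estimates show that a large $y_\tau$ is not an accident of table 1. Let $\tan\beta$ be finite and $|\mu|\le m_L,m_{L3}$. Then $|\delta_\tau-\delta_\mu|\le(c_2+c_1/2)J_*+c_1<0.573$ GeV. Also $\zeta\le|y_\mu|$, so (17) gives $|K|<243\,|y_\mu|$. Reaching $K=178$ then requires $|y_\mu|>0.73$ and, by (8), $|y_\tau|>2.4$.

The result can be put compactly. The spectrum of points A and B gives
$$a_\mu^{\rm SUSY}\approx198\times10^{-10}\;y_\mu\left(\frac{1\ {\rm TeV}}{M}\right)^2 .\tag{22}$$
Over all spectra with perturbative Yukawa couplings and a stable or long-lived vacuum, the optimum satisfies
$$614\le K_{\max}<872,\qquad\text{i.e.}\qquad4.6\ {\rm TeV}<M_{\max}<5.52\ {\rm TeV}\tag{23}$$
for $a_\mu^{\rm SUSY}=28.7\times10^{-10}$. Read as a limit, (1) excludes points A, B and C at two standard deviations for $M$ below 3.3, 4.9 and 6.1 TeV. The corresponding figure for $K=37$ is 1.5 TeV.

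Like the results of ref. [3], these are one-loop statements rather than precision predictions. Higher orders in the Yukawa couplings can be sizeable: for instance, $y_\tau^2\ln(30^2)/16\pi^2\approx0.5$. A correction to $\delta_\mu$ can be absorbed into $\tan\beta$, but such effects may move $y_\tau$ across the conventional cutoff. The couplings also have nearby Landau poles, so that, unlike the model of ref. [8], the scenario cannot be extrapolated to a unification scale. The Higgs boson mass has not been fitted. The right-handed stop mass can be raised for that purpose without affecting any argument above.

In summary, we have bracketed to within 20% the heaviest MSSM spectrum that can give a prescribed positive $a_\mu^{\rm SUSY}$ at one loop. The lower end of the bracket is attained at $\tan\beta\approx400$, where a partial cancellation in the muon mass lets the wino loop act with the right sign. It raises the mass scale from the 1–1.3 TeV of the infinite-$\tan\beta$ benchmarks to 4.6 TeV. It also has an absolutely stable tree-level vacuum, which infinite $\tan\beta$ cannot combine with a perturbative tau Yukawa coupling.
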